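\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{technical}[equation]{Technical Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\A}{\mathbb A}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}\newcommand{\Sph}{\mathbb S}\newcommand{\Fp}{\mathbb F_p}
\newcommand{\CF}{\mathcal F}\newcommand{\CG}{\mathcal G}\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\TC}{\mathbf{TC}}\newcommand{\THH}{\mathbf{THH}}
\newcommand{\BH}{\mathbf H}\newcommand{\BF}{\mathbf F}\newcommand{\BQ}{\mathbf Q}
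\newcommand{\BE}{\mathbf E}
\newcommand{\Cyc}{\mathcal Cyc}\newcommand{\VCyc}{\mathcal{VC}yc}\newcommand{\Fin}{\mathcal Fin}
\newcommand{\fin}{\mathrm{fin}}\newcommand{\trf}{\mathrm{trf}}
\newcommand{\oid}[2]{#1\!\smallint\!#2}
\newcommand{\Zp}[1]{\Z_p\langle #1\rangle}
\newcommand{\hL}{\widehat\Lambda}\newcommand{\hR}{\widehat R}
\DeclareMathOperator{\Or}{Or}\DeclareMathOperator{\conj}{conj}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\hocolim}{hocolim}

\title[Criteria for assembly maps in topological cyclic homology]{Isomorphism and injectivity criteria for assembly maps in topological cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19D55, 55P42, 20J06, 20F67}

\begin{document}

\begin{abstract}
L\"uck, Reich, Rognes, and Varisco proved that, for a finite group $G$, the assembly map for $\TC(\A[G];p)$ and the family of cyclic subgroups is an isomorphism on homotopy groups. We determine all groups for which this holds, without completing at~$p$, in terms of the homology of centralizers. The only infinite residually finite examples are the infinite cyclic and dihedral groups, but there is also an acyclic example with two generators. For families of finite subgroups and coefficients in $\Sph$ or~$\Z$ we give necessary and sufficient conditions for injectivity. We also answer a question of these authors about Thompson's group~$T$: its assembly map is injective over $\Sph$ and~$\Z$, but not even rationally injective over~$\Fp$.
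\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the groups whose topological cyclic homology is assembled from that of their cyclic subgroups. Fix a prime~$p$. For a connective ring spectrum~$\A$, a discrete group~$G$, and a family $\CF$ of subgroups, there is an assembly map
\begin{equation}\label{asbl}
EG(\CF)_+\wedge_{\Or G}\TC(\A[\oid G-];p)\longrightarrow\TC(\A[G];p).
\end{equation}
Neither side is completed at~$p$. We write $\Cyc$, $\VCyc$, and $\Fin$ for the families of cyclic, virtually cyclic, and finite subgroups.

L\"uck, Reich, Rognes, and Varisco proved that \eqref{asbl} is a $\pi_*$-isomorphism if $G$ is finite and $\CF=\Cyc$ \cite[Theorem~1.2]{LRRV}. Their proof applies whenever $EG(\Cyc)$ has a model of finite type. They also showed that surjectivity fails for non-cyclic groups that are finitely generated free abelian or torsion-free hyperbolic, and they proved injectivity results under finiteness assumptions. Moselle \cite[Corollary~2.9]{Mos} has since shown that the map for $\Cyc$ is an equivalence for every group \emph{after $p$-completion}. This leaves open what the map does on the homotopy groups themselves.

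Our first result settles the question of bijectivity. Let $Z_Gg$ be the centralizer of~$g$, and set
\[
M^\fin_s(G)=\bigoplus_{[g],\ |g|<\infty}H_s(Z_Gg;\Z),\qquad
M^\infty_s(G)=\bigoplus_{[g],\ |g|=\infty}H_s(Z_Gg;\Z),
\]
with sums over conjugacy classes. Let $R$ be the monoid ring of the multiplicative monoid $\Z-\{0\}$, with basis $\{\psi_n\}$, and let $\hR$ be its $p$-adic completion. Then $M_s^\infty(G)$ is an $R$-module, where $\psi_n$ acts through the inclusions $Z_Gg\le Z_G(g^n)$. Call a module \emph{almost finitely presented} if it receives a map from a finitely presented module whose kernel and cokernel are killed by a power of~$p$.

\begin{theorem}[isomorphism]\label{iso}
For any group $G$ the following are equivalent:
\begin{enumerate}
\item the assembly map for $\Cyc$ is a $\pi_*$-isomorphism for every connective~$\A$;
\item it is a $\pi_*$-isomorphism for $\A=\Z[t^{\pm1}]$;
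\item for every $s\ge0$, the $\Z_p$-module $M_s^\fin(G)\otimes\Z_p$ and the $\hR$-module $M_s^\infty(G)\otimes_R\hR$ are almost finitely presented.
\end{enumerate}
If $G$ is countable, then in \textup{(ii)} one may take $\A=\Z$ or $\A=\Sph$ instead.
\end{theorem}

Finite groups clearly satisfy (iii). Together with a theorem of Barnea, Camina, Ershov, and Lewis \cite{BCEL}, the criterion gives a classification that covers, for example, all finitely generated linear groups.

\begin{corollary}\label{resfin}
A residually finite group satisfies the conditions of Theorem~\ref{iso} if and only if it is finite, infinite cyclic, or infinite dihedral.
\end{corollary}

For instance, for $G=C_p\times\Z$ and $\A=\Z$ the relative assembly map from $\Cyc$ to $\VCyc$ is not a $\pi_*$-isomorphism, a point left undecided in \cite[Section~4]{LRRV}. One might expect the list in Corollary~\ref{resfin} to be complete among all groups. It is not.

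\begin{theorem}[an exotic example]\label{exotic}
There is a nontrivial torsion-free acyclic group with two generators whose assembly map for $\Cyc$ is a $\pi_*$-isomorphism for all $\A$ and all~$p$.
\end{theorem}

The failure of surjectivity in degree $-1$ found in \cite[Theorem~1.6]{LRRV} is a case of the following exact criterion.

\begin{theorem}[surjectivity]\label{surj}
Let $G$ be countable, let $\CF\supseteq\Cyc$, and let $\A$ be $\Sph$, $\Z$, or~$\Z_{(p)}$. Then \eqref{asbl} is surjective on $\pi_{-1}$ if and only if $G$ is the union of the conjugates of finitely many members of~$\CF$.
\end{theorem}

We turn to injectivity.

\begin{definition}
Following \cite{LRRV}, a family $\CF$ is \emph{$p$-radicable} if $\langle g^p\rangle\in\CF$ implies $\langle g\rangle\in\CF$. We call $\CF$ \emph{finitely generated} if it consists of the subconjugates of finitely many subgroups.
\end{definition}

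By \cite[Theorem~1.9]{LRRV}, the map \eqref{asbl} is rationally injective if $\CF\subseteq\Fin$ is $p$-radicable and finitely generated, and the centralizers of its members have finitely generated homology up to bounded torsion. Over $\Sph$ and $\Z$ we can replace all these assumptions by a necessary and sufficient one.

\begin{theorem}[injectivity]\label{inj}
Let $\A$ be $\Sph$ or $\Z$, and let $\CF\subseteq\Fin$. Consider the groups $H_s(Z_Gg;\Z_p)$ for all $s\ge0$ and all $g$ with $\langle g\rangle\in\CF$.
\begin{enumerate}
\item The map \eqref{asbl} is rationally injective on $\pi_*$ if and only if all divisible subgroups of these groups are torsion.
\item If $\CF$ is $p$-radicable, then \eqref{asbl} is $\pi_*$-injective if and only if these groups have no nonzero divisible subgroup.
\end{enumerate}
\end{theorem}

Whether the assembly map for Thompson's group $T$ and $\CF=\Fin$ is rationally injective is asked in \cite[Remark~1.11]{LRRV}, and again in \cite{RV}. The answer depends on the coefficients.

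\begin{theorem}[Thompson's group $T$]\label{thompson}
Let $G=T$ and let $p$ be any prime.
\begin{enumerate}
\item For $\A=\Sph$ or $\Z$, the assembly map for $\Fin$ is $\pi_*$-injective.
\item For $\A=\Fp$ and any $\CF\subseteq\Fin$, the kernel of the assembly map on $\pi_1$ contains an element of infinite order.
\end{enumerate}
\end{theorem}

Taking $\CF=\{1\}$ and $\CF=\Fin$ in (ii) shows that, for general $\A$, neither radicability nor finite generation of $\CF$ can be dropped from \cite[Theorem~1.9]{LRRV}. The conclusion of that theorem can nevertheless be made integral, and infinite subgroups can be allowed. The \emph{commensurator} of an infinite cyclic subgroup $C$ is the group of all $x\in G$ with $xCx^{-1}\cap C\ne1$.

\begin{technical}\label{tech}
Let $\CF\subseteq\VCyc$ be $p$-radicable and let $0\le N\le\infty$. Assume that:
\begin{enumerate}[label=(\alph*)]
\item $H_s(Z_Gg;\Z_p)$ is almost finitely presented over $\Z_p$ whenever $\langle g\rangle\in\CF$ and $s\le N+2$;
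\item every infinite cyclic $C\in\CF$ has a nontrivial subgroup that is normal in the commensurator of~$C$.
\end{enumerate}
Then \eqref{asbl} is $\pi_n$-injective for all $n\le N$ in each of the following cases:
\begin{enumerate}
\item $\A$ is $\Sph$ or $\Z$;
\item $\A$ is arbitrary, and $\CF$ is a directed union of finitely generated $p$-radicable families.
\end{enumerate}
\end{technical}

\begin{corollary}\label{arith}
Let $G$ be an arithmetic subgroup of a linear algebraic group over~$\Q$. The assembly map for $\VCyc$ is $\pi_*$-injective for every $\A$, and the one for $\Cyc$ is $\pi_*$-injective for $\A=\Sph$ and $\A=\Z$.
\end{corollary}

\begin{remark}[what remains open]
Outside the setting of Theorem~\ref{inj}, our conditions for injectivity are only sufficient. We also do not decide which groups have an $EG(\Cyc)$ of finite type, a question raised in \cite{LRRV} and studied in \cite{vPW}.
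\end{remark}

\begin{remark}[sources of the methods]
Proposition~\ref{cofiber} is an uncompleted reformulation of Moselle's result, deduced here from a theorem of Clausen, Mathew, and Morrow \cite{CMM}. Working modulo bounded torsion goes back in this context to \cite{LRV}. The passage to directed unions of families comes from \cite{LRRV}, and the decomposition by commensurability classes from \cite{LW}. The main new steps are the reduction from arbitrary coefficients to completed Hochschild homology in Section~\ref{sec:cofiber}, and the analysis of the latter in Section~\ref{sec:iso}.
\end{remark}

\section{Preliminaries}

Here we set up notation and state the results on $\TC$ that we use. All constructions are made in the $\infty$-category of spectra. Rings and abelian groups are identified with their Eilenberg--Mac Lane spectra.

\subsection{Completions and isogenies}
An abelian group $M$ is \emph{complete} if $\Hom(\Z[1/p],M)$ and $\Ext(\Z[1/p],M)$ vanish. Complete groups are closed under extensions and under kernels, images, and cokernels of maps between them. They have no nonzero $p$-divisible subgroups. For a set $I$, let $\Zp I$ be the $p$-adic completion of $\Z[I]$, viewed as a group of functions on~$I$. Every function from $I$ to a complete group extends uniquely to a homomorphism on $\Zp I$.

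Let $Y^\wedge$ be the $p$-completion of a spectrum~$Y$, and let $DY=\Sigma\map(\Sph[1/p],Y)$ be the cofiber of $Y\to Y^\wedge$. There is an exact sequence
\begin{equation}\label{D}
0\to\Ext(\Z[1/p],\pi_nY)\to\pi_nDY\to\Hom(\Z[1/p],\pi_{n-1}Y)\to0.
\end{equation}
Thus $DY=0$ if and only if all $\pi_nY$ are complete. Completion and $D$ are exact and preserve $n$-connectivity. If $Y$ is $p$-local, then $DY$ is rational, and the kernel of $\pi_nY\to\pi_nY^\wedge$ is $d\pi_nY$, where $dM$ denotes the largest divisible subgroup of~$M$. The functor $d$ commutes with direct sums. On bounded below spectra, completion commutes with $(-)_{hS^1}$ and with smashing with a bounded below spectrum of finite type.

A homomorphism is an \emph{isogeny} if its kernel and cokernel have finite exponent. Equivalently, there is a map in the other direction such that both composites are multiplication by the same nonzero integer. So additive functors preserve isogenies. For $\Z_{(p)}$-modules, the properties ``$M$ is complete'', ``$dM=0$'', and ``$dM$ is torsion'' are therefore invariant under isogeny. A map of bounded below spectra is an isogeny if it is one on each homotopy group.

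The following is a standard Baire category argument; compare \cite{Bha}.

\begin{lemma}\label{baire}
If a complete group $M$ is the union of an increasing sequence of complete subgroups $M_j$, then $p^kM\subseteq M_j$ for some $j$ and~$k$.
\end{lemma}

\begin{proof}
Choose a surjection $B=\Zp I\to M$, and let $B_j$ be the preimage of~$M_j$. By Baire's theorem the closure of some $B_j$ contains some $p^kB$. Then $p^kB\subseteq B_j+p^{k+1}B$. So $p^k(M/M_j)$ is a $p$-divisible subgroup of a complete group, hence zero.
\end{proof}

\subsection{Assembly maps and free loop spaces}
A family is a nonempty set of subgroups closed under conjugation and passage to subgroups. For a $G$-set $S$, let $\oid GS$ be the action groupoid. For a functor $\BE$ from groupoids to spectra that preserves equivalences, put
\[
\BH(\CF;\BE)=EG(\CF)_+\wedge_{\Or G}\BE(\oid G-)\simeq\hocolim_{G/H,\ H\in\CF}\BE(\oid G{(G/H)}).
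\]
For this, $\BE$ only needs to be defined on faithful functors.

Let $L\CG$ be the free loop space of the classifying space of a groupoid~$\CG$. Then $L(\oid GS)\simeq\{(g,x)\in G\times S\mid gx=x\}_{hG}$. In particular $LG=\coprod_{[g]}L_g$, where $L_g\simeq BZ_Gg$ and $S^1=B\Z$ acts through the central element~$g$. Let $L_\CF G$ be the union of the $L_g$ with $\langle g\rangle\in\CF$. Since $EG(\CF)^g$ is contractible for these $g$ and empty for the others,
\begin{equation}\label{loops}
\hocolim_{G/H,\ H\in\CF}L(\oid G{(G/H)})\simeq L_\CF G;
\end{equation}
see \cite[Theorem~3.1]{LRRV} or \cite[Section~1]{Mos}. The decomposition of $L\CG$ by orders of elements is natural for faithful functors.

\subsection{Topological cyclic homology}\label{facts}
We use the following four facts. In the first two, $X$ is a connective cyclotomic spectrum.
\begin{enumerate}[label=(T\arabic*)]
\item $\TC(X;p)$ is the fiber of a map $X^{hC_{p^\infty}}\to(X^{tC_p})^{hC_{p^\infty}}$, and $X^{tC_p}$ is complete \cite[Theorem~II.4.10, Lemma~I.2.9]{NS}. For $X=\THH(\A[G])$ this agrees with the spectrum used in \cite{LRRV}.
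\item $\TC(X;p)^\wedge$ is $(-1)$-connective, and $\TC(-;p)/p$ preserves colimits of connective cyclotomic spectra \cite[Section~2, Theorem~2.7]{CMM}.
\item $\THH(\A[\CG])\simeq\THH(\A)\wedge L\CG_+$, where the Frobenius of $\Sigma^\infty L\CG_+$ comes from the $p$-th power map $\psi$, which sends $L_g$ to $L_{g^p}$. Let $X=\Sigma^\infty L\CG_+$ or $X=\Sigma^\infty L_\CF G_+$. Then $\TC(X;p)^\wedge$ is naturally the pullback of
\[
X^\wedge\xrightarrow{\ 1-\psi\ }X^\wedge\xleftarrow{\ \trf\ }\Sigma X^\wedge_{hS^1},
\]
with the canonical map as projection to the left-hand term \cite{BHM}, \cite[Section~IV.3]{NS}.
\item An isogeny of connective ring spectra that is bijective on $\pi_0$ induces an isogeny on $\TC(-;p)^\wedge$ \cite[Theorem~C]{AMMN}.
\end{enumerate}

\section{The cofiber of the assembly map}\label{sec:cofiber}

In this section we reduce the study of \eqref{asbl} to that of the functors
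\[
\BQ_I(\CG)=(\Z[I]\wedge L\CG_+)^\wedge,
\]
where $I$ is a set. We write $\BQ_1$ when $I$ is a point. Put
\[
\BF(X)=\hofib(\TC(X;p)\to X),\qquad X_\CF=\THH(\A)\wedge L_\CF G_+ .
\]
Let $\BF_\A$ and $\TC_\A$ be the values of $\BF$ and $\TC(-;p)$ on $\THH(\A[-])$. By \eqref{loops}, the assembly map factors as
\[
\BH(\CF;\TC_\A)\xrightarrow{\ \alpha\ }\TC(X_\CF;p)\xrightarrow{\ \beta\ }\TC(\A[G];p).
\]

\begin{proposition}\label{cofiber}
\leavevmode
\begin{enumerate}
\item $\BF(X)$ is complete and $(-1)$-connective, and $\BH(\CF;\BF_\A)^\wedge\simeq\BF(X_\CF)$.
\item The cofiber of $\alpha$ is $D\BH(\CF;\BF_\A)$. The kernel of $\pi_n\alpha$ is the image of $d\pi_n\BH(\CF;\BF_\A)$.
\item $\beta$ is split injective if $\CF$ is $p$-radicable, and an equivalence if $\CF\supseteq\Cyc$.
\end{enumerate}
\end{proposition}

\begin{proof}
The fiber of $X^{hC_{p^\infty}}\to X$ is $\map(K,X)^{hS^1}$, where $K$ is the cofiber of $S^1\to\hocolim_nS^1/C_{p^n}$. The reduced homology of $K$ is $p$-torsion, so this fiber is complete. By (T1), $\BF(X)$ is complete. Hence it is also the fiber of $\TC(X;p)^\wedge\to X^\wedge$, and (T2) gives the rest of~(i).

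The maps $\BH(\CF;\BF_\A)\to\BH(\CF;\TC_\A)$ and $\BF(X_\CF)\to\TC(X_\CF;p)$ both have cofiber $X_\CF$. So $\alpha$ is a pushout of the completion map of the $p$-local spectrum $\BH(\CF;\BF_\A)$. This gives~(ii).

If $\CF$ is $p$-radicable, then $\psi$ preserves both $L_\CF G$ and its complement. So $X_\CF$ is a summand of $\THH(\A[G])$ compatibly with the Frobenius at~$p$, as in \cite[Section~3]{LRRV}. If $\CF\supseteq\Cyc$, then $L_\CF G=LG$.
\end{proof}

For spherical coefficients, $\BF$ does not depend on the Frobenius. For a bounded below spectrum $V$ with $S^1$-action, put
\[
\Phi V=\hofib(\trf\colon\Sigma V_{hS^1}\to V)\simeq\Sigma(V\wedge S^{-\mathbb C})_{hS^1},
\]
and let $j\colon\Sigma^{-1}V\to\Phi V$ be the boundary map. The functor $\Phi$ commutes with colimits and with completion. If $V$ is $n$-connective, then $\Phi V$ is $(n-1)$-connective and $\pi_{n-1}\Phi V\cong\pi_nV$. For $X$ as in (T3), taking fibers in the pullback square gives
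\begin{equation}\label{sphere}
\BF(X)\simeq\Phi(X^\wedge).
\end{equation}
Under this equivalence, $\BF(X)\to\Sigma X^\wedge_{hS^1}$ factors through $\TC(X;p)$. The boundary map $\partial\colon\Sigma^{-1}X\to\BF(X)$ is, up to sign, completion followed by $j\circ(1-\psi)$.

\begin{proposition}\label{integers}
Let $\Gamma$ be a group.
\begin{enumerate}
\item The map $\Sph[\Gamma]\to\Z[\Gamma]$ induces isogenies on $\BH(\CF;\BF_{(-)})$ and on the source and target of \eqref{asbl}.
\item For $\A=\Sph[\Gamma]$ or $\Z[\Gamma]$ we have $D\BH(\CF;\BF_\A)\simeq\Phi V$, where
\[
V=D\BH\bigl(\CF;(\Z\wedge L\Gamma_+\wedge L(-)_+)^\wedge\bigr).
\]
In particular this spectrum vanishes if and only if $V$ does, and its $\pi_{-1}$ is $\pi_0V$.
\end{enumerate}
\end{proposition}

\begin{proof}
For any group $H$, the map $\Sph[H]\to\Z[H]$ induces an isogeny on $\THH$, because $\THH(\Z)$ has finite homotopy groups in positive degrees. By (T4) it induces one on $\TC(-;p)^\wedge$, hence on $\BF$ and on $\TC(-;p)$. The groups $\Gamma\times H$ with $H\le G$ are all retracts of their restricted product. So in each degree the exponents can be chosen independently of~$H$. The homotopy colimit spectral sequence now gives~(i).

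Since $D$ inverts isogenies, it suffices to prove (ii) for $\Sph[\Gamma]$. By \eqref{sphere}, $D\BH(\CF;\BF_\A)$ is $\Phi$ of $D\BH(\CF;(\Sigma^\infty L\Gamma_+\wedge L(-)_+)^\wedge)$. The latter spectrum is rational, so it is unchanged by smashing with~$\Z$. Smashing with $\Z$ commutes with completion, with $D$, and with $\BH(\CF;-)$.
\end{proof}

The next result shows that the functors $\BQ_I$ control all coefficients at once.

\begin{proposition}\label{universal}
Suppose that $\pi_s\BH(\CF;\BQ_I)$ is complete for all $s\le k$ and all sets~$I$. Then $D\BH(\CF;\BF_\A)$ is $k$-connective for every connective~$\A$.
\end{proposition}

\begin{proof}
Let $\CO$ be the $\infty$-category of connected groupoids and faithful functors, with a suitable bound on cardinality. For a functor $\BE$ on $\CO$ put $\Theta(\BE)=D\BH(\CF;\BE^\wedge)$. This construction is exact, preserves $n$-connectivity, and inverts mod~$p$ equivalences.

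By \eqref{D}, $\Theta(K\wedge L(-)_+)$ is $(k+1)$-connective when $K$ is a free abelian group. Free resolutions extend this to all abelian groups. The Postnikov tower then shows that $\Theta(K\wedge L(-)_+)$ is $k$-connective for every $(-1)$-connective spectrum~$K$.

Let $\mathcal C\subset\CO$ be the full subcategory of the cyclic groups $C_m$, $1\le m\le\infty$. The slice $\mathcal C_{/H}$ is equivalent to the category of $H$-orbits with cyclic isotropy. Apply Proposition~\ref{cofiber}(i) to each group $H$ and the family $\Cyc$. It says that the left Kan extension of $\BF_\A|_{\mathcal C}$ to $\CO$ maps to $\BF_\A$ by a mod~$p$ equivalence.

This Kan extension is the realization of a bar construction with terms
\[
\mathbf B_q(\CG)=\bigvee_{m_0,\dots,m_q}\BF_\A(C_{m_0})\wedge\CO(C_{m_0},C_{m_1})_+\wedge\dots\wedge\CO(C_{m_q},\CG)_+ .
\]
Now $\CO(C_m,\CG)$ is the part of $L\CG$ given by the elements of order~$m$. So $\mathbf B_q$ is a retract of $K_q\wedge L(-)_+$ for some $(-1)$-connective spectrum~$K_q$, and $\Theta(\mathbf B_q)$ is $k$-connective. In the skeletal filtration, the $q$-th quotient is a retract of $\Sigma^q\mathbf B_q$, and the quotient of the realization by the $q$-skeleton is $q$-connective. Taking $q\ge k$ shows that $\Theta(\BF_\A)$ is $k$-connective.
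\end{proof}

\section{Isomorphism and surjectivity results}\label{sec:iso}

This section contains the proofs of Theorems~\ref{iso} and~\ref{surj} and of Corollary~\ref{resfin}. For $U\subseteq G$, let $U^\infty$ be the set of elements of infinite order in~$U$.

For $\Lambda=\Z$ or $R$, let $\hL\langle I\rangle$ be the $p$-adic completion of the free $\Lambda$-module on~$I$. It is flat over~$\Lambda$. Indeed, $R$ is the union of the noetherian subrings $R_k$ generated by $\psi_{-1}$ and the $\psi_\ell$ for primes $\ell\le k$, and $R$ is a polynomial ring over each~$R_k$. The completion of a free module over a noetherian ring is flat. By the equational criterion, a module that is flat over every $R_k$ is flat over~$R$.

\begin{lemma}\label{homology}
Let $\CF\subseteq\VCyc$, and let $\CE$ be the sum of the subgroups $\Zp{I\times V^\infty}$ of $\Zp{I\times G^\infty}$ for $V\in\CF$. Let $G$ act on $\CE$ by conjugation. Then
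\[
\pi_s\BH(\CF;\BQ_I)\cong H_s(G;\CE)\oplus\bigoplus_{[g],\ \langle g\rangle\in\CF\cap\Fin}H_s(Z_Gg;\Z)\otimes\Zp I .
\]
For $\CF=\Cyc$ we have $H_s(G;\CE)\cong M_s^\infty(G)\otimes_R\hR\langle I\rangle$.
\end{lemma}

\begin{proof}
Split $\BQ_I$ into the parts given by elements of finite and of infinite order. For virtually cyclic $V$, the finite-order part of $LV$ has finite type. So on $V$ the first part is its homology with coefficients in $\Zp I$, and \eqref{loops} gives the second summand.

For the infinite-order part, consider the $G$-module
\[
\Psi(G/V)=\bigoplus_{x\in G/V}\Zp{I\times G_x^\infty},
\]
where $G_x$ is the stabilizer. The spectrum $\Psi(G/V)_{hG}\simeq\Zp{I\times V^\infty}_{hV}$ is complete, since $BV$ has finite type. It receives a natural mod~$p$ equivalence from the infinite-order part of $\Z[I]\wedge L(\oid G{(G/V)})_+$, so it is the corresponding part of~$\BQ_I$. Put $E=EG(\CF)$. We must therefore compute the hyperhomology of $G$ with coefficients in the cellular complex
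\[
C_n=\bigoplus_{\sigma\text{ an $n$-cell of }E}\Zp{I\times G_\sigma^\infty}.
\]

We claim that $C_*$ is a resolution of~$\CE$. The augmentation is onto because each $V\in\CF$ fixes a vertex. A cycle of the augmented complex involves only finitely many cells~$\sigma$. Partition $G^\infty$ into finitely many sets $U$ according to membership in these $G_\sigma$. Restricting the coefficients of the cycle to $I\times U$ gives a reduced cycle in the subcomplex $C_*(E^{\langle U\rangle})\otimes\Zp{I\times U}$. It bounds, since $E^{\langle U\rangle}$ is empty or contractible. This proves the claim.

Let $R$ act on $\Z[G^\infty]$ by $\psi_ng=g^n$. Then $H_s(G;\Z[G^\infty])=M_s^\infty(G)$. If $C$ is cyclic, then $\Z[C^\infty]$ is free over $R$ of rank at most one, so $\Zp{I\times C^\infty}\cong\Z[C^\infty]\otimes_R\hR\langle I\rangle$ naturally. For $\CF=\Cyc$ we get
\[
C_*\cong\Bigl(\bigoplus_{g\in G^\infty}C_*(E^g)\Bigr)\otimes_R\hR\langle I\rangle .
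\]
Hence $\CE\cong\Z[G^\infty]\otimes_R\hR\langle I\rangle$, and flatness gives the last assertion.
\end{proof}

\begin{lemma}\label{algebra}
Let $\Lambda$ be $\Z$ or $R$, let $M$ be a $\Lambda$-module, and write $M'=M\otimes_\Lambda\hL$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $M'$ is almost finitely presented over $\hL$;
\item $M\otimes_\Lambda\hL\langle I\rangle$ is complete for every set $I$;
\item $M\otimes_\Lambda\hL\langle\N\rangle$ is complete.
\end{enumerate}
If $M$ is countable, they are also equivalent to the completeness of $M'$.
\end{lemma}

\begin{proof}
Under (a), the group in (b) is isogenous to the cokernel of a map between finite sums of copies of $\hL\langle I\rangle$. So (a) implies (b). Clearly (b) implies (c), and (c) implies that $M'$ is complete. From now on assume that $M'$ is complete. By flatness, $P'\subseteq M'$ for every submodule $P\subseteq M$. If $P$ is finitely generated, then $P'$ is the image of a map $\hL^n\to M'$, and so it is complete.

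\emph{Step 1.} Suppose that
\begin{equation}\label{star}
(M/M_1)'\text{ is $p$-torsion for some countable submodule }M_1.
\end{equation}
Write $M_1$ as an increasing union of finitely generated modules $P_j$. The complete subgroups $\{x\mid p^jx\in P_j'\}$ exhaust $M'$. By Lemma~\ref{baire}, some $(M/P_j)'$ is killed by a power of~$p$.

\emph{Step 2.} Let $P=\Lambda^n/K$ be any finitely generated submodule of~$M$. Then $K$ is countable and $K'=\ker(\hL^n\to M')$ is complete. Step~1, applied to $K$, gives a finitely generated $K_0\subseteq K$ such that $(K/K_0)'$ is killed by a power of~$p$. So $P'$ is almost finitely presented. Steps 1 and~2 show that \eqref{star} implies (a). This settles the countable case.

\emph{Step 3.} It remains to deduce \eqref{star} from (c). Let $S\subset\Lambda$ be the multiplicative set of elements $p^k(1+pr)$. For an ideal $J$, reduction modulo $p^{k+1}$ shows that $J\hL$ contains a power $p^k$ if and only if $J$ meets~$S$. So an element of a $\Lambda$-module becomes $p$-torsion after tensoring with $\hL$ if and only if it is killed by an element of~$S$. It therefore suffices to show that $S^{-1}M$ is countable.

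Let $m_0,m_1,\dots\in M$. By (c), the assignment $e_i\mapsto m_i\otimes e_i$ extends to a homomorphism $\Zp\N\to M\otimes_\Lambda\hL\langle\N\rangle$. By uniqueness of such extensions, the image of $\sum p^ie_i$ has $i$-th coordinate $p^im_i\otimes1$. This image lies in $P\otimes_\Lambda\hL\langle\N\rangle$ for some finitely generated $P\subseteq M$. Hence every countable subset of $S^{-1}M$ lies in such an $S^{-1}P$. If $S^{-1}M$ were uncountable, there would be a strictly increasing chain of modules $S^{-1}P$ indexed by the first uncountable ordinal.

Say that a module has type $(\mathfrak p_1,\dots,\mathfrak p_n)$ if it has a filtration whose $i$-th quotient embeds in the residue field of the prime~$\mathfrak p_i$. A finitely presented $R$-module is extended from some $R_k$, so it has a type made of finitely generated primes. The same is true over~$\Z$. By Step~2, each $S^{-1}P=S^{-1}(\Lambda^n/K_0)$ has such a type. There are only countably many such types, so uncountably many members of the chain share one.

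But a directed union $U$ of modules of one type is countable, by induction on~$n$. Choose $\mathfrak p$ minimal among the $\mathfrak p_i$. Then $U_{\mathfrak p}$ has length at most $n$ over the countable ring $\Lambda_{\mathfrak p}$. The kernel of $U\to U_{\mathfrak p}$ is a directed union of modules of the type obtained by deleting~$\mathfrak p$. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
By Proposition~\ref{cofiber}, the cofiber of the assembly map is $D\BH(\Cyc;\BF_\A)$. By Lemma~\ref{homology},
\[
\pi_s\BH(\Cyc;\BQ_I)\cong\bigl(M_s^\fin(G)\otimes\Zp I\bigr)\oplus\bigl(M_s^\infty(G)\otimes_R\hR\langle I\rangle\bigr).
\]
Under (iii) these groups are complete by Lemma~\ref{algebra}, and Proposition~\ref{universal} gives~(i). Clearly (i) implies (ii).

Assume (ii), and apply Proposition~\ref{integers}(ii) with $\Gamma$ infinite cyclic. Since $\Z[\N]$ is a summand of $\Z\wedge L\Gamma_+$, we get $D\BH(\Cyc;\BQ_\N)=0$. Lemma~\ref{algebra} then gives~(iii). For $\A=\Z$ or $\Sph$ we take $\Gamma=1$ and get $D\BH(\Cyc;\BQ_1)=0$. If $G$ is countable, this suffices by the last assertion of Lemma~\ref{algebra}.
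\end{proof}

\begin{proof}[Proof of Corollary~\ref{resfin}]
Assume condition (iii) for $s=0$. Then $G$ has finitely many conjugacy classes of torsion elements. Moreover, there are $g_1,\dots,g_r\in G^\infty$ and $k\ge0$ such that every $p^k[g]$ with $g\in G^\infty$ lies in the $\hR$-span of the $[g_i]$. Let $\conj G$ be the set of conjugacy classes. Mapping to $\Zp{\conj G}$ and comparing supports shows that $g$ is conjugate to a power of some~$g_i$. So the conjugates of finitely many cyclic subgroups cover~$G$. An infinite residually finite group with this property is infinite cyclic or infinite dihedral \cite[Theorem~1.1]{BCEL}.

The converse is clear for finite and for cyclic groups. For the infinite dihedral group each $M_s^\fin$ is finitely generated, $M_0^\infty=R/(\psi_{-1}-1)$, $M_1^\infty=R/(\psi_{-1}+1)$, and $M_s^\infty=0$ for $s\ge2$. (This case also follows from \cite{LRRV} and \cite{vPW}.)
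\end{proof}

\begin{proof}[Proof of Theorem~\ref{surj}]
The functors $\BF_\Z$ and $\BF_{\Z_{(p)}}$ are complete and agree modulo~$p$, so they agree. The source of \eqref{asbl} is $(-1)$-connective. By Propositions~\ref{cofiber} and~\ref{integers}, the cokernel on $\pi_{-1}$ is therefore $\pi_0D\BH(\CF;\BQ_1)$. This is the cokernel of
\[
\bigoplus_{H\in\CF}\Zp{\conj H}\longrightarrow\Zp{\conj G}.
\]
The image consists of the elements whose support is covered by the conjugates of finitely many members of~$\CF$. Since $G$ is countable, $\Zp{\conj G}$ contains an element with full support. The theorem follows.
\end{proof}

\section{Injectivity results}

We first prove Theorem~\ref{inj}, and then Technical Theorem~\ref{tech} and its corollary.

\begin{lemma}\label{gysin}
Let $V$ be a bounded below spectrum with $S^1$-action. Suppose that the action becomes trivial when pulled back along the $m$-th power map $\rho\colon S^1\to S^1$, for some $m\ge1$. Then there is a map $\sigma\colon\bigvee_{i\ge0}\Sigma^{2i+1}V\to\Phi V$ whose composite to $\Sigma V_{hS^1}$ is an isogeny. Consequently
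\[
(j,\sigma)\colon\Sigma^{-1}V\vee\bigvee_{i\ge0}\Sigma^{2i+1}V\longrightarrow\Phi V
\]
is an isogeny.
\end{lemma}

\begin{proof}
The map $V\wedge BS^1_+=(\rho^*V)_{hS^1}\to V_{hS^1}$ induces multiplication by $m^i$ on the terms $H_{2i}(BS^1;\pi_*V)$ of the homotopy orbit spectral sequences. So it is an isogeny.

In homology, the map $(\rho^*S^{-\mathbb C})_{hS^1}\to\Sigma^\infty BS^1_+$ is the cap product with $m$ times a generator of $H^2(BS^1)$. It is thus rationally surjective. Choose a map $\bigvee_{i\ge0}S^{2i}\to(\rho^*S^{-\mathbb C})_{hS^1}$ whose composite to $\Sigma^\infty BS^1_+$ is a rational equivalence. The cofiber of this composite has finite homotopy groups. Smash the chosen map with $\Sigma V$ and compose with
\[
\Sigma V\wedge(\rho^*S^{-\mathbb C})_{hS^1}=\Sigma\bigl(\rho^*(V\wedge S^{-\mathbb C})\bigr)_{hS^1}\longrightarrow\Phi V
\]
to obtain~$\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inj}]
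By Proposition~\ref{integers}(i), the kernels for $\Sph$ and $\Z$ are isogenous. For $p$-radicable $\CF$ they are divisible by Proposition~\ref{cofiber}, so they vanish simultaneously. We may therefore assume $\A=\Sph$.

Put $V_g=\Sph^\wedge\wedge(L_g)_+$. The group $\pi_sV_g$ is isogenous to $H_s(Z_Gg;\Z_p)$, and Lemma~\ref{gysin} applies to $V_g$ with $m=|g|$. For finite $H$ the space $LH$ has finite type. So \eqref{sphere} and \eqref{loops} give
\[
\BH(\CF;\BF_\Sph)\simeq\bigvee_{[g],\ \langle g\rangle\in\CF}\Phi V_g ,
\]
and the map from this spectrum to $\bigvee\Sigma(V_g)_{hS^1}$ factors through $\BH(\CF;\TC_\Sph)$.

\emph{Necessity.} By Proposition~\ref{cofiber}(ii), the first summand of $\sigma$ sends $d\pi_sV_g$ into the kernel of the assembly map on $\pi_{s+1}$. The resulting homomorphism has kernel of finite exponent, because its composite to $\pi_{s+1}\Sigma(V_g)_{hS^1}$ does. So $d\pi_sV_g$ is torsion if the assembly map is rationally injective, and zero if it is injective.

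\emph{Sufficiency.} If all $d\pi_sV_g$ are zero, respectively torsion, then so are all $d\pi_n\Phi V_g$ by Lemma~\ref{gysin}. Then the same holds for the kernel of $\pi_*\alpha$. This proves~(ii). For (i) it remains to show that $\pi_n\beta$ has torsion kernel for every $\CF\subseteq\Fin$.

Let $X=\Sigma^\infty LG_+$ and $x\in\ker\pi_n\beta$. As a spectrum with $S^1$-action, $X_\CF$ is a summand of~$X$. So $x$ lifts to some $y\in\pi_n\BF(X_\CF)$, and by \eqref{sphere} this group is a summand of $\pi_n\BF(X)$. There $y=\partial z$ for some $z\in\pi_{n+1}X$, and $z$ has only finitely many nonzero components $z_h$.

Call $h$ a \emph{root} if $\langle h\rangle\notin\CF$ but $\langle h^{p^k}\rangle\in\CF$ for some~$k$. The classes $[h]$ with no $\langle h^{p^k}\rangle$ in $\CF$ are preserved by $\psi$, as is their complement. So we may discard the components of $z$ at these classes. We may also discard the components with $\langle h\rangle\in\CF$, since this changes $y$ but not~$x$. Thus $z$ is supported on roots.

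For a root $h$, the $h$-component of $\partial z$ vanishes. So the image of
\[
z_h-\sum_{[f],\ [f^p]=[h]}\psi z_f
\]
in $\pi_{n+1}(\Sigma^\infty(L_h)_+)^\wedge$ is killed by~$j$. By Lemma~\ref{gysin} it is torsion. The order of a root is divisible by~$p$, so each $f$ in the sum is a root of larger order than~$h$. By descending induction on the order, every $z_h$ becomes torsion after completion. Hence $y=\partial z$ is torsion, and so is~$x$.
\end{proof}

\begin{lemma}\label{finite}
Let $\CF\subseteq\VCyc$ be a finitely generated family satisfying \textup{(a)} and \textup{(b)} of Technical Theorem~\ref{tech}. Then $\pi_s\BH(\CF;\BQ_I)$ is complete for all $I$ and all $s\le N+2$.
\end{lemma}

\begin{proof}
By (a), $H_s(Z_Gg;\Z)\otimes\Zp J$ is complete for every set $J$, if $\langle g\rangle\in\CF$ and $s\le N+2$. We show that the group in Lemma~\ref{homology} is a finite sum of such groups. For the second summand this holds because a virtually cyclic group has finitely many conjugacy classes of torsion elements.

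Each infinite $V\in\CF$ determines a commensurability class of infinite cyclic subgroups. The module $\CE$ is a direct sum indexed by these classes, and they fall into finitely many $G$-orbits. By Shapiro's lemma it suffices to treat $H_s(K;\CE')$, where $\CE'$ is the summand of one class and $K$ is its commensurator.

There are $V_1,\dots,V_r\in\CF$ in this class such that every member of $\CF$ in the class lies in a $K$-conjugate of some~$V_i$. By (b) there is an infinite cyclic group $C=\langle z\rangle\le\bigcap V_i$ that is normal in~$K$. Then
\[
\CE'=\bigoplus_w\Zp{I\times w^\infty},
\]
where $w$ runs over the cosets of $C$ contained in a $K$-conjugate of some~$V_i$. Since each $V_i/C$ is finite, these cosets form finitely many orbits under conjugation by~$K$.

Fix $w$ and $h\in w^\infty$, and let $K_w$ be the stabilizer of~$w$. The element $h$ normalizes $C$ and centralizes a nontrivial power of~$z$, so it centralizes~$z$. For $u\in w$ put $\tau(u)=a/b$ if $u^b=z^a$ with $b>0$. Then $\tau(hz^i)=\tau(h)+i$. So $\tau$ is injective on $w$, and it is nonzero exactly on $w^\infty$. If $x\in K_w$ and $xzx^{-1}=z^\epsilon$, then $\tau(xux^{-1})=\epsilon\tau(u)$. Hence the elements with $\epsilon=1$ act trivially on $w$ and form the group $Z_Gh$. Any other element of $K_w$ exchanges the parts of $w^\infty$ where $\tau>0$ and $\tau<0$.

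In either case $\Zp{I\times w^\infty}$ is induced from a trivial $Z_Gh$-module of the form $\Zp J$. So the orbit of $w$ contributes $H_s(Z_Gh;\Z)\otimes\Zp J$.
\end{proof}

\begin{proof}[Proof of Technical Theorem~\ref{tech}]
Let $\CF'\subseteq\CF$ be a finitely generated family. By Lemma~\ref{finite} and Proposition~\ref{universal}, $D\BH(\CF';\BF_\A)$ is $(N+2)$-connective. So for $n\le N$ the maps
\[
\BH(\CF';\BF_\A)\to\BF(X_{\CF'})\qquad\text{and}\qquad\BH(\CF';\TC_\A)\to\TC(X_{\CF'};p)
\]
are $\pi_n$-injective.

In case (ii), take $\CF'$ to be $p$-radicable. Its assembly map is $\pi_n$-injective by Proposition~\ref{cofiber}(iii). Now pass to the directed colimit over~$\CF'$.

In case (i), \eqref{sphere} shows that $\BF(X_{\CF'})$ is a summand of $\BF_\Sph(G)$ for every $\CF'$ when $\A=\Sph$. Passing to the colimit, we find that $\pi_n\BH(\CF;\BF_\Sph)$ embeds in the complete group $\pi_n\BF_\Sph(G)$. So it has no nonzero divisible subgroup. By Proposition~\ref{integers}(i), neither does $\pi_n\BH(\CF;\BF_\Z)$. Proposition~\ref{cofiber} finishes the proof.
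\end{proof}

\begin{proof}[Proof of Corollary~\ref{arith}]
We use the following standard facts \cite{BS,Ser}. An arithmetic group embeds in some $GL_r(\Z)$, has finitely generated homology in each degree, and has finitely many conjugacy classes of finite subgroups. Its intersections with $\Q$-subgroups and its images in $\Q$-quotients are arithmetic. In particular centralizers are arithmetic, which gives~(a).

For (b), let $g\in G\le GL_r(\Z)$ have infinite order, and suppose $xg^mx^{-1}=g^n$ with $m,n\ne0$. If $|m|\ne|n|$, then the eigenvalues of $g$ are roots of unity. Some power $u$ of $g$ is then unipotent, and $\log u\neq0$ is an eigenvector of conjugation by $x$ with eigenvalue $n/m$. This is impossible, because conjugation by $x$ is an automorphism of the lattice $M_r(\Z)$. So $|m|=|n|$.

The centralizers of the $g^{k!}$ in $M_r(\Q)$ form an increasing chain of subspaces, which stabilizes. So some power of $g$ is centralized by a subgroup of index at most two in the commensurator, and a further power is inverted by the remaining elements. This gives (b), and hence the assertion for $\Cyc$.

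Now let $C=\langle z\rangle$ be infinite and normal in its commensurator~$K$. Then $K=\{x\in G\mid xzx^{-1}=z^{\pm1}\}$ is arithmetic. Dividing by the Zariski closure of $C$ shows that $K/C$ is an extension with finitely generated abelian kernel and arithmetic quotient. The preimage of a finite subgroup of the quotient is virtually finitely generated abelian. So $K/C$ has finitely many conjugacy classes of finite subgroups.

Every subgroup commensurable with $C$ lies in the preimage of a finite subgroup of $K/C$. Therefore, given finitely many such $C$, the subgroups that are finite or commensurable with a conjugate of one of them form a finitely generated family. These families are $p$-radicable and their directed union is $\VCyc$. So case (ii) applies.
\end{proof}

\section{Failure of rational injectivity}

The aim of this section is Theorem~\ref{thompson}. Thompson's group $T$ consists of orientation preserving homeomorphisms of the circle and has a classifying space of finite type \cite{Bro}. By \cite{GV}, it has exactly one conjugacy class of cyclic subgroups of each finite order, and their centralizers have finitely generated homology in each degree.

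\begin{proof}[Proof of Theorem~\ref{thompson}]
Part (i) follows from Theorem~\ref{inj}(ii).

For (ii), put $Y=\TC(\Fp;p)$. Its only nonzero homotopy groups are $\pi_0Y\cong\pi_{-1}Y\cong\Z_p$ \cite{HM}. The functors from groupoids to the trivial group give maps
\[
BT_+\wedge Y\longrightarrow\BH(\CF;\TC_{\Fp})\longrightarrow(ET(\CF)/T)_+\wedge Y .
\]
The composite is a rational equivalence, since $ET(\CF)$ is contractible and has finite stabilizers. So it suffices to find an element of infinite order in $\pi_1(BT_+\wedge Y)$ that maps to zero in $\pi_1\TC(\Fp[T];p)$.

By the uniqueness of conjugacy classes, every cyclic subgroup of order $p^n$ lies in one of order $p^{n+1}$. Hence $T$ contains a subgroup $P\cong C_{p^\infty}$. Lifting homeomorphisms to $\mathbb R$ gives a torsion-free central extension of $T$ by $\Z$, classified by a map $e\colon BT\to K(\Z,2)$. The preimage of $P$ in this extension is torsion-free, hence isomorphic to $\Z[1/p]$, which is acyclic modulo~$p$. So $e|_{BP}$ is a mod~$p$ homology equivalence. The spectra $BT_+\wedge Y$ and $K(\Z,2)_+\wedge Y$ are complete, and the composite
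\[
(BP_+\wedge Y)^\wedge\longrightarrow BT_+\wedge Y\longrightarrow K(\Z,2)_+\wedge Y
\]
is an equivalence. On the right, $\pi_1\cong H_2(K(\Z,2);\pi_{-1}Y)\cong\Z_p$. So the first map embeds $\Z_p$ in $\pi_1(BT_+\wedge Y)$.

Let $W=\hocolim_n\TC(\Fp[C_{p^n}];p)$. The spectrum $\TC(\Fp[T];p)$ is complete by (T1). By naturality of assembly, the map $(BP_+\wedge Y)^\wedge\to\TC(\Fp[T];p)$ therefore factors through $W^\wedge$. It remains to show that $\pi_1W^\wedge=0$.

The augmentation ideal of $\Fp[C_{p^n}]$ is nilpotent. By McCarthy's theorem \cite{McC}, the relative $\TC$ and the relative $K$-theory of this ideal agree after completion. The relative $K_0$ is zero, and the relative $K_1$ is the finite $p$-group of units of augmentation~$1$. Thus $\pi_0W\cong\Z_p$ and $\pi_1W\cong1+\mathfrak m$, where $\mathfrak m$ is the augmentation ideal of $\Fp[P]$. The Frobenius is surjective on~$\mathfrak m$, so $1+\mathfrak m$ is $p$-divisible. Both outer terms of the exact sequence
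\[
0\to\Ext(\Z/p^\infty,\pi_1W)\to\pi_1W^\wedge\to\Hom(\Z/p^\infty,\pi_0W)\to0
\]
therefore vanish.
\end{proof}

\section{Example of an exotic group}

We conclude with Theorem~\ref{exotic}. The construction follows Osin's scheme for building groups with few conjugacy classes \cite{Os3}. We add a step that kills homology.

A subgroup $H\le H'$ is \emph{root-closed} if $1\ne x^n\in H$ implies $x\in H$. Recall that in a torsion-free hyperbolic group each nontrivial cyclic subgroup lies in a unique maximal cyclic subgroup, which is its commensurator.

\begin{lemma}\label{kill}
Every nontrivial torsion-free hyperbolic group $H$ is a root-closed subgroup of a torsion-free hyperbolic group $H'$ such that $\widetilde H_*(H;\Z)\to\widetilde H_*(H';\Z)$ is zero.
\end{lemma}

\begin{proof}
Let $L$ be a finite simplicial model for $BH$ and let $K$ be the cone on~$L$. We use the relative strict hyperbolization $(R_K,R_L)$ of $(K,L)$, as described in \cite[Theorem~1.1, Sections 2 and~4]{Bel}.

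The strict hyperbolization \cite{CD} of $K\cup_LCL$ maps to $K\cup_LCL$ by a map that is surjective on homology and is a homeomorphism near the vertex of the second cone~$CL$. Removing a conical neighborhood of this vertex leaves a finite complex $R_K$ with frontier $R_L\cong L$. The complex $R_K$ is aspherical, $H=\pi_1R_L$ injects into $H'=\pi_1R_K$, and $H'$ is hyperbolic relative to~$H$.

So $H'$ is torsion-free. By \cite[Corollary~2.41, Proposition~2.36]{Os1}, $H'$ is hyperbolic and $H$ is malnormal in it, hence root-closed. By excision, $H_{s+1}(R_K,R_L)\to H_{s+1}(K,L)\cong\widetilde H_s(L)$ is surjective. This map is the boundary map of the pair $(R_K,R_L)$. Hence $\widetilde H_s(R_L)\to\widetilde H_s(R_K)$ is zero.
\end{proof}

\begin{lemma}\label{step}
Let $H$ be a non-cyclic torsion-free hyperbolic group, let $\langle a\rangle$ be a maximal cyclic subgroup, and let $g\in H$. There is an epimorphism $\eta$ from $H$ onto a non-cyclic torsion-free hyperbolic group such that:
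\begin{enumerate}
\item $\langle\eta(a)\rangle$ is a maximal cyclic subgroup;
\item $\eta(g)$ is conjugate to a power of $\eta(a)$;
\item $\eta$ is zero on reduced homology.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ is conjugate to a power of $a$, put $H_1=H$. Otherwise let $\langle w\rangle$ be the maximal cyclic subgroup containing $g$, and put $H_1=\langle H,t\mid twt^{-1}=a\rangle$. The associated subgroups are maximal cyclic and not conjugate, so $H_1$ is torsion-free hyperbolic \cite[Corollary~1]{KM}.

The subgroup $H$ is root-closed in $H_1$. Indeed, if $1\ne x^n\in H$, then $x$ fixes a vertex of the Bass--Serre tree, and $x^n$ fixes the segment from there to the base vertex. The edge groups are root-closed in the vertex groups, so $x$ fixes this segment edge by edge.

Embed $H_1$ in a group $H_2$ by Lemma~\ref{kill}. Then $\langle a\rangle$ is maximal cyclic in $H_2$, so $H_2$ is hyperbolic relative to $\langle a\rangle$ \cite[Corollary~1.7]{Os2}. The non-cyclic subgroup $H$ contains infinitely many elements no two of which have nontrivial powers conjugate in $H_2$ \cite[Lemma~3.8]{Ol}. Two of them have no nontrivial power conjugate into $\langle a\rangle$, and their maximal cyclic subgroups meet trivially. This means that $H$ is a suitable subgroup in the sense of \cite{Os3}.

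Apply \cite[Theorem~2.4]{Os3} to $H$ and a finite generating set of $H_2$. It yields a quotient $\overline H$ of $H_2$ with the following properties: $H$ maps onto $\overline H$, the group $\langle a\rangle$ injects, $\overline H$ is hyperbolic relative to its image, the image of $H$ is again suitable, and every torsion element of $\overline H$ lifts to a torsion element.

So $\overline H$ is non-cyclic, torsion-free, and hyperbolic. The image of $\langle a\rangle$ is malnormal, hence maximal cyclic. The composite $\eta\colon H\to H_1\to H_2\to\overline H$ satisfies (ii) and (iii) by the choice of $H_1$ and~$H_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exotic}]
Let $G_0$ be the free group on $a$ and $b$, and enumerate its elements $g_0,g_1,\dotsc$. Apply Lemma~\ref{step} to the images of $a$ and $g_k$ in $G_k$ to obtain an epimorphism $G_k\to G_{k+1}$. Let $G$ be the colimit.

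The group $G$ has two generators, and it is acyclic because homology commutes with directed colimits. The element $a$ has infinite order in $G$, and every element is conjugate to a power of~$a$. A relation $xa^mx^{-1}=a^n$ with $m\ne0$ already holds in some $G_k$, so it forces $x\in\langle a\rangle$ and $m=n$. Thus the $a^n$ with $n\neq0$ represent the nontrivial conjugacy classes without repetition, and $Z_G(a^n)=\langle a\rangle$.

It follows that $M_0^\fin(G)\cong\Z$ and $M_0^\infty(G)\cong M_1^\infty(G)\cong R$, and that all the other groups $M_s^\fin(G)$ and $M_s^\infty(G)$ vanish. Condition (iii) of Theorem~\ref{iso} therefore holds at every prime.
\end{proof}

\end{document}
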